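# A short proof of Wittenberg's transcendental Brauer–Manin obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wittenberg gave the first example of a transcendental Brauer class obstructing weak approximation on a K3 surface. We give a short proof of his theorem, for the same surface and the same class. After a change of variables the class is the single symbol $(s,h^2-3)$, and its residues can be read off from the equation of the surface. One application of Hensel's lemma then shows that its evaluation is non-constant over every finite extension of $\mathbf Q_2$. This proves the transcendence and the obstruction together, and shows that the obstruction persists over every number field.

## 1. Introduction

Put
$$p=3(t-1)^3(t+3),\qquad q=3(t+1)^3(t-3),$$
so that $p-q=48t$. Let $X\to\mathbf P^1_{\mathbf Q}$ be the minimal proper regular model of the elliptic curve
$$y^2=x(x-p)(x-q)$$
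over $\mathbf Q(t)$. It is a smooth projective surface, and the zero section shows that $X(\mathbf Q)\neq\emptyset$. Let $K=\mathbf Q(t,x,y)$ be its function field. Writing $(f,g)$ for the class of a quaternion algebra, set
$$A=\bigl(x-p,\;6t(t+1)\bigr)+\bigl(x-q,\;6t(t-1)\bigr)\in\operatorname{Br}K .$$

A class $B\in\operatorname{Br}X$ is *transcendental* if its image in $\operatorname{Br}X_{\overline{\mathbf Q}}$ is non-zero. It *obstructs weak approximation* over a number field $L$ if some adelic point $(P_\lambda)\in\prod_\lambda X(L_\lambda)$ satisfies $\sum_\lambda\operatorname{inv}_\lambda B(P_\lambda)\neq0$. Such a point is not in the closure of $X(L)$.

**Theorem.**

* **(a)** The class $A$ belongs to $\operatorname{Br}X$.
* **(b)** For every finite extension $k/\mathbf Q_2$, the evaluation map $X(k)\to\operatorname{Br}(k)[2]\cong\mathbf Z/2$, $P\mapsto A(P)$, is surjective.
* **(c)** The image of $A$ in $\operatorname{Br}X_\Omega$ is non-zero for every field $\Omega\supset\mathbf Q$. In particular, $A$ is transcendental.
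* **(d)** The class $A$ obstructs weak approximation on $X$ over every number field $L$.

### Previous work

The first transcendental Brauer–Manin obstructions are due to Harari [Ha]. Parts (a) and (c), and part (d) for $L=\mathbf Q$, form the main theorem of Wittenberg [W, Proposition 3.1 and Theorem 3.3]. His is the only proof of that theorem known to me. It has four components.

1. Part (a) is proved by a residue computation with about ten cases, together with an auxiliary computation on $\mathbf P^1$.
2. The obstruction is obtained by evaluating $A$ at a $\mathbf Q_2$-point.
3. A cocycle calculation identifies the symbols defining $A$ with classes coming from $2$-descent. This reduces (c) to a question about the Mordell–Weil group over $\mathbf C(t)$.
4. That group is shown to have rank $0$, using Tate's algorithm, the fact that $X$ is a K3 surface, the bound $\rho\le20$ on the Picard number, and the Shioda–Tate formula.

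Examples on other K3 surfaces were later given by Ieronymou [I], Hassett, Várilly-Alvarado and Varilly [HVV], and Pagano [P], among others.

The link between transcendence and evaluation at a prime dividing the order of the class is known. Under good reduction hypotheses, Bright and Newton [BN] and Ambrosi, Newton and Pagano [ANP] construct classes with non-constant evaluation after a finite extension. Pagano [P] deduces the transcendence of her class from its non-constant evaluation at $2$. For this she uses good reduction and a result of Colliot-Thélène and Skorobogatov [CS1]. Our deduction of (c) from (b) is in the same spirit, but it needs no integral model and none of these results.

### What is new

The proof has two new ingredients. The first is the presentation of $K$ and $A$ in Proposition 1, which reduces (a) to a few lines. The second is a construction of local points that works uniformly over all $2$-adic fields. An algebraic class vanishes over some number field, so this one local computation also proves transcendence.

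Components 3 and 4 above are therefore not needed. We use no descent, no information on singular fibres, and no information on the Picard or Mordell–Weil groups. To my knowledge, the statements (b) for arbitrary $k$ and (d) for arbitrary $L$ are also new.

### Standard facts

Besides Hensel's lemma and the global reciprocity law, the proof uses the following textbook facts.

**(F1) Symbols** [S, Ch. XIV]. Over a field of characteristic $0$, the symbol $(f,g)$ is symmetric, bimultiplicative and killed by $2$. It satisfies $(f,-f)=0$ and $(f,1-f)=0$. If $f+g\ne0$, expanding $\bigl(\frac f{f+g},\frac g{f+g}\bigr)=0$ gives
$$(f,g)=(f+g,\,-fg). \tag{1}$$

**(F2) Purity** [CS2, §§1.4, 3.5, 3.7]. Let $V$ be a smooth integral variety over $\mathbf Q$. Then $\operatorname{Br}V$ is the subgroup of $\operatorname{Br}\mathbf Q(V)$ consisting of the classes with trivial residue at every prime divisor. Let $\nu$ be the valuation of a prime divisor and $\kappa$ its residue field. If $\nu(f)=0$, the residue of $(f,g)$ is $\bar f^{\,\nu(g)}\in\kappa^\times/\kappa^{\times2}$.

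**(F3) Unramified norms** [S, Ch. V, §2]. Let $k$ be a finite extension of $\mathbf Q_2$, and suppose that $k(\sqrt d)$ is its unramified quadratic extension. Then $(c,d)=0$ if and only if $c$ has even normalised valuation.

**(F4) Limits** [M, III.1.16–1.17]. If a $\mathbf Q$-algebra $\Omega$ is a filtered union of subalgebras $R$, then $\operatorname{Br}X_\Omega=\varinjlim\operatorname{Br}X_R$. Here $\operatorname{Br}$ means $H^2_{\text{ét}}(-,\mathbf G_m)$.

## 2. A change of variables

**Proposition 1.** There are non-zero $s,h,z\in K$ such that $K=\mathbf Q(s,h,z)$,
$$(h^2-3)\,z(1-z)=\frac{(s-3)^2(s-9)}{s^2}\neq 0, \tag{2}$$
and
$$A=(s,\;z^2-z)=(s,\;h^2-3). \tag{3}$$

*Proof.* Put $a=(1-t)/2$ and $b=(1+t)/2$. Then
$$a+b=1,\qquad b-a=t,\qquad p=-48a^2(1-b^2),\qquad q=-48b^2(1-a^2).$$
Define
$$u=\frac{x-p}{16a},\qquad v=\frac{x-q}{16b},\qquad s=u+v,\qquad z=\frac us,\qquad h=\frac{4(s-6)x}{y}.$$
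We have $16ab\,s=x-bp-aq=x+48ab(1-ab)$, that is,
$$\frac{x}{16ab}=s-3+3ab. \tag{4}$$
In particular $s\notin\mathbf Q$. So $z$ is well defined, $h\ne0$, and the right side of (2) is non-zero.

*The generators.* The identity $p-q=48t$ says that $bv-au=3t$. Equivalently, $a(u-3)=b(v-3)$. Since $a+b=1$, this gives
$$a(s-6)=v-3,\qquad b(s-6)=u-3. \tag{5}$$
Hence $\mathbf Q(s,h,z)$ contains, in turn, $u=sz$, $v=s-u$, $a$, $t=1-2a$, $x=p+16au$ and $y=4(s-6)x/h$. It is therefore equal to $K$.

*The equation.* Using $y^2=256\,ab\,uv\,x$, and then (4) and (5), we get
$$h^2uv=(s-6)^2\frac{x}{16ab}=(s-3)(s-6)^2+3(u-3)(v-3).$$
Now $3(u-3)(v-3)=3uv-9(s-3)$ and $(s-6)^2-9=(s-3)(s-9)$. Therefore
$$(h^2-3)\,uv=(s-3)^2(s-9).$$
This is (2), because $uv=s^2z(1-z)$.

*The class.* Since $6t(t+1)=12tb$ and $6t(t-1)=-12ta$, we have
$$A=(au,\,3tb)+(bv,\,-3ta)=(3t,\,abuv)+(-a,\,bv)+(au,\,b).$$
As $3t=-au+bv$, formula (1) gives $(3t,abuv)=(-au,bv)$. Also $(a,b)=0$, because $a+b=1$. Thus
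$$A=(-au,bv)+(-a,bv)+(u,b)=(u,bv)+(u,b)=(u,v).$$
By (1) again, $A=(s,-uv)=(s,z^2-z)$. Finally, (2) shows that $z^2-z$ equals $(h^2-3)(9-s)$ up to a square, and $(s,9-s)=(s/9,1-s/9)=0$. This proves (3). ∎

From now on we use only Proposition 1.

## 3. The class is unramified

*Proof of (a).* Let $\nu$ be the valuation of a prime divisor of $X$. Its residue field has characteristic $0$. By (F2), it suffices to show that $A$ has trivial residue at $\nu$.

If $\nu(h)<0$, write $A=(s,1-3/h^2)$. If $\nu(z)<0$, write $A=(s,1-1/z)$. In both cases the second entry is a unit reducing to $1$, so the residue is trivial.

Otherwise $h$ and $z$ are integral at $\nu$. The right side of (2) has poles at $s=0$ and $s=\infty$, so $s$ must be a unit. The residue of $A$ is then $\bar s^{\,\nu(h^2-3)}$. If the exponent is non-zero, then $\bar h^2=3$, and (2) forces $\bar s=3=\bar h^2$ or $\bar s=9=3^2$. So the residue is again trivial. ∎

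## 4. Values over $2$-adic fields

In §3, a pole of $h$ made $h^2-3$ a square in the completion. In residue characteristic $2$ this can fail, and that failure is the source of the obstruction.

*Proof of (b).* We first relate solutions of (2) to points of $X$. Write (2) as
$$z(1-z)=w(s,h),\qquad\text{where}\quad w(s,h)=\frac{s\,(1-3/s)^2(1-9/s)}{h^2-3}. \tag{6}$$
The field $K$ is algebraic over $\mathbf Q(s,h)$, so $s$ and $h$ are algebraically independent. The quadratic equation (6) is irreducible over $\mathbf Q(s,h)$. Indeed, $w$ has a simple pole at $s=\infty$, whereas every pole of a function $f(1-f)$ has even order.

So (6) defines an integral surface birational to $X$. A proper closed subset of this surface projects into a curve of the $(s,h)$-plane. Hence there is a non-zero polynomial $D\in\mathbf Q[s,h]$, divisible by $s(h^2-3)$, such that
$$U=\{(s,h,z)\ :\ D(s,h)\neq0,\ \ z(1-z)=w(s,h)\}$$
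is identified with an open subset of $X$. By (3) and (F2), the restriction of $A$ to $U$ is the class of the Azumaya algebra $(s,h^2-3)$.

Now let $k/\mathbf Q_2$ be finite, with normalised valuation $\operatorname{ord}$ and residue field $\mathbf F$. On $\mathbf F$, the map $c\mapsto c^2+c$ is not surjective and squaring is bijective. So there is a unit $\theta$ such that $T^2+T+3\theta^2$ has irreducible reduction. Its discriminant $d=1-12\theta^2$ is a unit, and $k(\sqrt d)$ is the unramified quadratic extension of $k$.

Fix $n\in\{0,-1\}$. Choose $s_0\in k$ with $\operatorname{ord}(s_0)=n$, and put
$$h_0=\frac1{2\theta},\qquad\text{so that}\qquad h_0^2-3=\frac{d}{4\theta^2}.$$
The elements $s_0$ and $\theta$ range independently over infinite sets, so we may assume that $D(s_0,h_0)\neq0$. Since $1/s_0$ is integral, (6) gives
$$\operatorname{ord}w(s_0,h_0)\ \ge\ n+\operatorname{ord}(4)\ \ge\ 1 .$$
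By Hensel's lemma, the equation $z(1-z)=w(s_0,h_0)$ has a solution $z_0\in k$. At the point $P=(s_0,h_0,z_0)\in U(k)$ we have
$$A(P)=(s_0,\,h_0^2-3)=(s_0,d).$$
By (F3), this is zero for $n=0$ and non-zero for $n=-1$. ∎

## 5. Transcendence and the obstruction

*Proof of (c).* Suppose that $A$ vanishes on $X_\Omega$. By (F4), it vanishes on $X_R$ for some finitely generated $\mathbf Q$-subalgebra $R\subset\Omega$. The quotient $L$ of $R$ by a maximal ideal is a number field, and $A$ vanishes on $X_L$. Let $k$ be the completion of $L$ at a place above $2$. Then $A(P)=0$ for all $P\in X(k)$, contradicting (b). ∎

*Proof of (d).* Take $N\in X(L)$ on the zero section. By global reciprocity, $\sum_\lambda\operatorname{inv}_\lambda A(N)=0$. Fix a place $\mu$ of $L$ above $2$. By (b), there is $P_\mu\in X(L_\mu)$ with
$$\operatorname{inv}_\mu A(P_\mu)=\operatorname{inv}_\mu A(N)+\tfrac12 .$$
Put $P_\lambda=N$ for all $\lambda\neq\mu$. Then $\sum_\lambda\operatorname{inv}_\lambda A(P_\lambda)=\tfrac12\neq0$. ∎

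This completes the proof of the Theorem.

## 6. Complement: divisibility

Wittenberg also points out that $X$ is a K3 surface, and hence that the image of $A$ in $\operatorname{Br}X_{\mathbf C}$ is divisible. Neither fact was used above. We recall the standard argument for completeness.

View $p$ and $q$ as sections of $\mathcal O(4)$ on $\mathbf P^1$. Then $y^2=x(x-p)(x-q)$ is a Weierstrass model with fundamental line bundle $\mathcal O(2)$. The sections $p$ and $q$ have no common zero, even at infinity. So the cubic never has a triple root, and the model is minimal.

A relatively minimal elliptic surface over $\mathbf P^1$ with a section and fundamental line bundle $\mathcal O(m)$, $m>0$, has irregularity $0$. Its canonical bundle is the pull-back of $\mathcal O(m-2)$ [Mi, Lecture III]. Thus $X$ is a K3 surface, and $H^3(X(\mathbf C),\mathbf Z)=0$.

The quotient of $\operatorname{Br}X_{\mathbf C}$ by its maximal divisible subgroup is the torsion subgroup of $H^3(X(\mathbf C),\mathbf Z)$ [CS2, Proposition 5.2.9]. So $\operatorname{Br}X_{\mathbf C}$ is divisible. By (c), the image of $A$ in it is a divisible element of order exactly $2$.
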